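# A short approach to the stress energy tensor of the Klein-Gordon field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strohmaier has shown that the Klein-Gordon field, in the Fock representation of any pure quasifree Hadamard state, has a stress energy tensor in the sense of a unitary connection on a space of metrics. We give a simpler proof in the same generality, using neither Fourier integral operators nor a description of the state by Cauchy data. A single pseudodifferential cutoff shows that the pair creation part of the scattering map takes values in smooth functions. An algebraic identity turns this local fact into Shale's condition, with smooth dependence on the metric. Locality and causality follow from the resolvent identity.

## 1. Introduction

A quantum field responds to a change of the metric, and the stress energy tensor generates this response. For abstract algebras this is expressed by the relative Cauchy evolution [BFV]. To obtain operators on a Hilbert space one must know that the response is unitarily implemented. Wald [W] and Dimock [D] proved this for compactly supported perturbations of Minkowski space, and Buchholz and Fredenhagen [BF] studied the causal factorisation of the implementers. Related scattering questions on asymptotically flat spacetimes are treated in [Mo].

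Strohmaier [S1] defines a stress energy tensor as a unitary connection on a space of metrics that is covariant, local and causal. His main theorem is that the Klein-Gordon field has one, on every globally hyperbolic spacetime and for every pure quasifree Hadamard state. His proof constructs the parameter dependent propagator as a Fourier integral operator and describes the state by pseudodifferential operators on a Cauchy surface. It then follows the loss of derivatives through a scale of Sobolev spaces, and obtains locality by cutting the perturbation into thin slabs. We know of no other proof in this generality. Cauchy evolution under metric variations is also the subject of the recent preprint [S2], whose full text we have not consulted and from which nothing is used.

The idea of our proof is as follows. Let $\Theta$ be the classical scattering map and $p$ the projection onto the one-particle space. One has to show that $r=(1-p)\Theta p$ is Hilbert-Schmidt. It is not hard to see that $r$ takes values in smooth solutions. This alone is insufficient, because nothing is assumed about the state or the geometry at spatial infinity. However, $\Theta$ is symplectic, and therefore
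$$r^*r=-p\,(\Theta^{-1}-1)\,r .$$
The factor $\Theta^{-1}-1$ only sees a solution on a compact set, so the right hand side is trace-class. The same identity for two different metrics gives smoothness in the metric.

**Summary of main results.** We prove implementability and smoothness of the scattering matrix (Theorem 3) and the existence of the stress energy tensor (Theorem 4). These are the theorems of Sections 4.7 and 4.8 of [S1], with unchanged hypotheses and conclusions. The outside inputs are the standard theory of the Cauchy problem, the elementary pseudodifferential calculus, Shale's theorem and Araki's duality theorem. No result of [S1] is used. Section 4, which is independent of the main proof, shortens the derivations of the two general consequences of the axioms found in [S1].

Several ingredients have a history. The framework, the choice of connection and the use of duality for locality are from [S1]. Formulas for the scattering map in terms of fundamental solutions are familiar from [D, BFV, BF]. Lemma 6 is a parameter dependent form of the propagation of the Hadamard property [FSW, HW, F], and pseudodifferential frequency splitting appears in [J, GW]. The passage from smooth kernels to trace-class operators is used in [V]. What we add is the way these are combined, in particular the use of the identity above and of its two-parameter form.

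### 1.1. Conventions

Inner products $\langle\cdot,\cdot\rangle$ are conjugate linear in the first argument. The bilinear pairing $(f,u)=\int fu\,\mathrm{dVol}_{g_0}$ identifies functions with distributions and defines transposes. The sets of non-zero future and past directed null covectors are $N_\pm(g)$. Pseudodifferential operators are properly supported.

A family of distributions is *smooth* if its pairing with each test function is smooth in the parameter. By the Banach-Steinhaus theorem the test function may then also depend smoothly on parameters, with support in a fixed compact set. *Jointly smooth* means smooth in the parameter and the spacetime point together.

## 2. Mathematical setting and formulation of results

### 2.1. Theories with a stress energy tensor

Fix a connected globally hyperbolic spacetime $(M,g_0)$ with a Cauchy temporal function $t$. "Far past" and "far future" refer to $t$. Consider the globally hyperbolic metrics that agree with $g_0$, time orientation included, outside a compact set. Let $\mathcal M$ be the connected component of $g_0$ among them.

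As in [S1, Section 4.5], a *smooth family* $g_s$ is jointly smooth and, locally in $s$, equals $g_0$ outside one compact set $K$. After replacing $K$ by $J^+(K)\cap J^-(K)$, the time orientations also agree outside $K$. Paths are piecewise smooth, and smooth families of paths are understood in the same sense.

A theory consists of von Neumann algebras $\mathcal A_g(\mathcal O)$ on one Hilbert space $\mathcal H$, for $g\in\mathcal M$ and $\mathcal O\subset M$ open. They increase with $\mathcal O$, commute for $g$-spacelike separated sets, and satisfy
$$\mathcal A_{\varphi^*g}(\mathcal O)=\mathcal A_g(\varphi(\mathcal O)) \tag{1}$$
for $\varphi$ in the identity component $\mathrm{Diff}_0$ of the group of compactly supported diffeomorphisms. The next two definitions are those of [S1].

**Definition 1.** A *unitary connection* assigns a unitary $S(\gamma)$ to each path in $\mathcal M$, independently of parametrisation, and a dense set $\mathcal H^\infty_g$ to each metric, with the following properties.

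1. $S(\gamma'\circ\gamma)=S(\gamma')S(\gamma)$.
2. Reversing $\gamma$ replaces $S(\gamma)$ by its adjoint.
3. $S(\gamma_\lambda)$ is strongly continuous for every smooth family $\gamma_\lambda$.
4. $S(\gamma)\mathcal H_g^\infty\subset\mathcal H^\infty_{g'}$ if $\gamma$ runs from $g$ to $g'$.
5. $S(\gamma_\lambda)v$ is smooth in $\lambda$ if all $\gamma_\lambda$ start at $g$ and $v\in\mathcal H_g^\infty$.
6. There are operators $T_g(h):\mathcal H_g^\infty\to\mathcal H$, strongly continuous and linear in $h\in C_0^\infty(M,\mathrm{Sym}^2T^*M)$, such that $v(\tau)=S(\gamma|_{[a,\tau]})v$ solves $\mathrm i\dot v(\tau)=T_{\gamma(\tau)}(\dot\gamma(\tau))v(\tau)$ for smooth $\gamma$ and $v\in\mathcal H^\infty_{\gamma(a)}$.

The holonomy is *central* if $S(\gamma)$ is a scalar for closed $\gamma$. The transport $S(g',g)$ from $g$ to $g'$ is then defined up to a phase.

**Definition 2.** A theory has a *stress energy tensor* if it has a unitary connection with central holonomy that satisfies the following conditions. Here $\gamma$ runs from $g$ to $g'$.

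**(SE1) Covariance.** $S(\gamma)$ is unchanged if $\gamma(\tau)$ is replaced by $\varphi_\tau^*\gamma(\tau)$, for a smooth path $\varphi_\tau$ in $\mathrm{Diff}_0$.

**(SE2) Locality.** If all $\gamma(\tau)-g$ are supported in $\mathcal O$, then $\mathcal A_{\gamma(\tau)}(\mathcal O)=\mathcal A_g(\mathcal O)$ and $S(\gamma)\in\mathcal A_g(\mathcal O)$.

**(SE3) Causality.**

- (a) If $\operatorname{supp}(g'-g)$ misses $J_g^-(\mathcal O)$, then $\mathcal A_{g'}(\mathcal O)=\mathcal A_g(\mathcal O)$.
- (b) If all $\operatorname{supp}(\gamma(\tau)-g)$ miss $J^+_g(\mathcal O)$, then $\mathcal A_{g'}(\mathcal O)=S(\gamma)\mathcal A_g(\mathcal O)S(\gamma)^*$.
- (c) Let $h_1,h_2,h_3$ be smooth paths of perturbations starting at $0$, such that the metrics below lie in $\mathcal M$. Put $b=g+h_2$ and suppose that $\operatorname{supp}h_3$ misses $J_b^-(\operatorname{supp}h_1)$. Then, up to a phase,
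$$S(g,b+h_1+h_3)=S(g,b+h_3)\,S(b,b+h_1).$$

### 2.2. The Klein-Gordon field

Let $m\ge0$ and $P_g=\rho_g(\Box_g+m^2)$, where $\rho_g=\mathrm{dVol}_g/\mathrm{dVol}_{g_0}$. The factor $\rho_g$ makes $P_g$ equal to its transpose and only rescales test functions. Let $G_g^\pm$ be the retarded and advanced fundamental solutions, and $G_g=G_g^+-G_g^-$. We omit the index when $g=g_0$.

The operators $G_g^\pm$ are transposes of each other, and $\operatorname{supp}G_g^\pm f\subset J_g^\pm(\operatorname{supp}f)$. They invert $P_g$ on smooth functions, and on distributions, that vanish in the far past and far future respectively. This is standard [BGP, B], since by Lemma 11(b) the distant level sets of $t$ are Cauchy surfaces for $g$. Uniqueness gives the resolvent identity
$$G_g^\pm f=G_{g'}^\pm\big(f+(P_{g'}-P_g)G_g^\pm f\big). \tag{2}$$

The space $\mathcal S=GC_0^\infty(M,\mathbb R)$ carries the symplectic form $\sigma(Gf,u)=(f,u)$. A pure quasifree state is given by a real Hilbert space $H$ containing $\mathcal S$ densely, and an orthogonal complex structure $J$ with $\sigma(u,v)=\langle u,Jv\rangle$. On the complexification $H_{\mathbb C}$ put
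$$p=\tfrac12(1-\mathrm iJ),\qquad \bar p=1-p,\qquad H_J=pH_{\mathbb C}.$$
Let $\mathcal H$ be the symmetric Fock space over $H_J$, with vacuum $\Omega$, number operator $\mathsf N$ and field $\Phi(v)=a^*(pv)+a(p\bar v)$. Let $\mathcal H^\infty$ be the span of the vectors $a^*(pu_1)\cdots a^*(pu_k)\Omega$ with $u_j\in\mathcal S$. This is the space $\mathcal F_{\rm sfp}(H_J^\infty)$ of [S1].

We assume that the state is Hadamard [R]. This means that $\omega(f\otimes h)=\langle pG\bar f,pGh\rangle$ is a distribution with
$$\mathrm{WF}(\omega)\subset N_-(g_0)\times N_+(g_0). \tag{3}$$
(Using closed causal cones gives the same condition. Then $\omega$ and its transpose have disjoint wavefront sets, so $\mathrm{WF}(\omega)\subset\mathrm{WF}(G)$, which consists of pairs of non-zero null covectors [DH].)

Put $Q=P_g-P$. If $P_gu=0$, then
$$u^{\rm in}=u+G^+Qu,\qquad u^{\rm out}=u+G^-Qu$$
are the unique solutions for $g_0$ that agree with $u$ in the far past and far future. Both assignments are bijective, with $u=(1-G_g^+Q)u^{\rm in}=(1-G_g^-Q)u^{\rm out}$. The *scattering map* is $\Lambda_g:u^{\rm out}\mapsto u^{\rm in}$, and we call its inverse $\Theta_g$. Since $u^{\rm in}-u^{\rm out}=GQu$,
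$$\Lambda_g=1+GL_g^-,\qquad\Theta_g=1-GL_g^+,\qquad L_g^\pm=Q-QG_g^\pm Q. \tag{4}$$
The operators $L_g^\pm$ are transposes of each other, and their values are supported in $\operatorname{supp}(g-g_0)$.

The theories for different metrics are identified in the past. For a real subspace $V\subset H$ let $\mathcal R(V)=\{e^{\mathrm i\Phi(v)}:v\in V\}''$. Then
$$\mathcal A_g(\mathcal O)=\mathcal R\big(\kappa_gC_0^\infty(\mathcal O,\mathbb R)\big),\qquad\kappa_gf=(G_gf)^{\rm in}.$$

**Theorem 3.** *For $g\in\mathcal M$ the map $\Lambda_g$ extends to a bounded symplectic automorphism of $H$. For every smooth family $g_s$, the commutator $[\Lambda_{g_s},J]$ is a smooth family of Hilbert-Schmidt operators. The canonical implementers $U_g$ of $\Lambda_g$ therefore exist, and $s\mapsto U_{g_s}v$ is smooth for every $v\in\mathcal H^\infty$.*

**Theorem 4.** *For a path $\gamma$ from $g$ to $g'$ put $S(\gamma)=U_{g'}U_g^*$, and put $\mathcal H_g^\infty=U_g\mathcal H^\infty$. With these definitions the Klein-Gordon field is a theory with a stress energy tensor.*

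## 3. The Klein-Gordon field has a stress energy tensor

### 3.1. One-particle vectors as solutions

Extend $\sigma$ bilinearly, so that $\sigma(u,v)=\langle\bar u,Jv\rangle$. For real $f$ we have $\|Gf\|^2=2\omega(f\otimes f)$, so $G:C_0^\infty(M)\to H_{\mathbb C}$ is continuous. Each $v\in H_{\mathbb C}$ therefore defines a distributional solution of $Pv=0$ by
$$(f,v)=\sigma(Gf,v).$$
This is a continuous injection $H_{\mathbb C}\to\mathcal D'(M)$ that extends the inclusion of $\mathcal S_{\mathbb C}$.

With this identification $pG$ has kernel $\mathrm i\omega$, and $\bar pG$ has kernel $-\mathrm i\bar\omega$. No zero covectors occur in (3). Hence both operators map $C_0^\infty$ to $C^\infty$ and extend continuously to maps $\mathcal E'\to\mathcal D'$ [H, Section 8.2].

The dense subspace $H^\infty=p\mathcal S_{\mathbb C}+\bar p\mathcal S_{\mathbb C}$ thus consists of smooth solutions. It contains $\mathcal S_{\mathbb C}$, so by (4) it is invariant under $\Lambda_g$ and $\Theta_g$, as well as under $p$ and conjugation. For $u,v\in H^\infty$,
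$$\sigma(GL_g^-u,v)=(L_g^-u,v)=(u,L_g^+v)=-\sigma(u,GL_g^+v).$$
Since $\Lambda_g$ is real, this gives
$$\langle\Lambda_gu,Jv\rangle=\langle u,J\Theta_gv\rangle. \tag{5}$$

### 3.2. Frequency splitting

Let $g_s$ be a smooth family, and write $P_s,Q_s,\Lambda_s$ and so on. Theorem 3 is local in $s$. A family extends across the boundary of its parameter manifold and stays in $\mathcal M$ by Lemma 11(a). We may therefore assume that $s$ ranges over a small open ball $I$ around a point $s_0$. Choose $\ell$ with $K\subset\{|t|<\ell\}$, and let $M_0=\{|t|>\ell\}$.

Fix a pseudodifferential operator $\Pi$ of order zero that is microlocally equal to $1$ near $N_+(g_{s_0})$ and to $0$ near $N_-(g_{s_0})$. We take its kernel to be supported in $|t-t'|\le1$. Let $\Gamma$ be the intersection of the microsupports of $\Pi$ and $1-\Pi$. The null cones depend on $s$ only over the compact set $K$. After shrinking $I$, the operator $P_s$ is therefore elliptic on $\Gamma$ for all $s\in\overline I$.

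**Lemma 5.** *(a) The kernel of $\bar pG-\Pi G$ is smooth on $M_0\times M$. (b) For $v\in H_J$, the distribution $\Pi v$ is smooth on $M_0$.*

*Proof.* Over $M_0$ the cones of $g_{s_0}$ are those of $g_0$. By (3) and the composition rule for wavefront sets [H, Theorem 8.2.14], the kernels of $\Pi pG$ and $(1-\Pi)\bar pG$ are smooth on $M_0\times M$. Their difference gives (a).

For (b), which is a variant of [SVW, Prop. 6.1], let $f\in C_0^\infty(M_0)$. Then $(f,\Pi v)=\mathrm i\langle pG\overline{\Pi^{\rm t}f},v\rangle$, and so
$$|(f,\Pi v)|^2\le\|v\|^2\,\omega\big(\Pi^{\rm t}f\otimes\overline{\Pi^{\rm t}f}\big).$$
The last factor is the pairing of $f\otimes\bar f$ with a smooth kernel. For $f$ supported in a fixed compact set it is bounded by $C_k\|f\|^2_{H^{-k}}$ for every $k$. Thus $\Pi v\in H^k_{\rm loc}(M_0)$ for every $k$. ∎

**Lemma 6.** *Let $v\in H_J$, and let $u_s=(1-G_s^+Q_s)v$ be the solution of $P_su_s=0$ with $u_s^{\rm in}=v$. Then $\Pi u_s$ is jointly smooth.*

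*Proof.* By Lemma 12(b), $u_s$ is a smooth family of distributions. The commutator $[P_s,\Pi]$ is microsupported in $\Gamma$. Let $E_s$ be a microlocal parametrix of the elliptic operator $P_s$ near $\Gamma$ [H, Section 18.1]. Its symbol is obtained by repeated division by the principal symbol and asymptotic summation, and in both steps $s$ can be treated as an additional base variable. Hence
$$R_s=[P_s,\Pi](1-E_sP_s)$$
has a jointly smooth kernel, properly supported uniformly in $s$. Since $P_su_s=0$,
$$P_s\Pi u_s=[P_s,\Pi]u_s=R_su_s,$$
and this is jointly smooth. For $t<-\ell-1$ we have $\Pi u_s=\Pi v$, which is smooth by Lemma 5(b). Lemma 12(c) now applies. ∎

Define continuous maps $Y_s:H_{\mathbb C}\to\mathcal D'(M)$ by $Y_s=-(\bar pG)L_s^+p$. By (4), their restrictions to $H^\infty$ are the operators
$$r_s=\bar p\,\Theta_s\,p:H^\infty\to H^\infty .$$

**Proposition 7.** *For every $u\in H_{\mathbb C}$, the family $Y_su$ is jointly smooth.*

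*Proof.* Let $v=pu$ and let $u_s$ be as in Lemma 6. Then $f_s=L_s^+v=Q_su_s$ is a smooth family of distributions supported in $K$. For $t>\ell$ we have $Gf_s=G^+f_s=v-u_s$. Hence, for $t>\ell+1$,
$$-Y_su=(\bar pG-\Pi G)f_s+\Pi v-\Pi u_s .$$
All three terms are jointly smooth there, by Lemmas 5 and 6. Since $PY_su=0$, Lemma 12(c) gives joint smoothness everywhere. ∎

### 3.3. Implementation in Fock space and differentiability

**Lemma 8.** *Let $F_\lambda:H_{\mathbb C}\to\mathcal D'(M)$ be continuous linear maps, with $\lambda$ in an open subset of $\mathbb R^d$. Suppose that for each $u$ the family $F_\lambda u$ is jointly smooth and supported in $K$. Then $GF_\lambda$ is a smooth family of trace-class operators on $H_{\mathbb C}$.*

*Proof.* By the closed graph theorem, $u\mapsto F_\cdot u$ is continuous into the space of jointly smooth functions. Using a partition of unity, assume that $K$ lies in the interior of a coordinate cube of side $2\pi$. Take a cutoff $\chi$ in the cube that equals one on $K$, and expand in a Fourier series:
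$$GF_\lambda u=\sum_kc_{k,\lambda}(u)\,G(\chi e^{\mathrm ik\cdot x}).$$
By continuity of $G$, the norms $\|G(\chi e^{\mathrm ik\cdot x})\|$ grow at most polynomially. The functionals $c_{k,\lambda}$ are smooth in $\lambda$. By integration by parts, their norms and those of all their $\lambda$-derivatives decrease rapidly in $k$, locally uniformly in $\lambda$. The series of rank one operators therefore converges in trace norm with all derivatives. ∎

*Proof of Theorem 3.* By Proposition 7 and Lemma 12(a), Lemma 8 applies to $L_s^-Y_{s'}$. So
$$X_{s,s'}=GL_s^-Y_{s'}$$
is a smooth family of trace-class operators. On $H^\infty$ it equals $(\Lambda_s-1)r_{s'}$.

*The Hilbert-Schmidt property.* Let $u\in H^\infty$ and $w\in\bar pH^\infty$. We have $Jp=\mathrm ip$, $J\bar p=-\mathrm i\bar p$ and $w\perp pu$. Applying (5) to $w$ and $pu$ gives
$$\langle w,r_su\rangle=-\langle\Lambda_sw,pu\rangle=-\langle(\Lambda_s-1)w,pu\rangle .$$
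With $w=r_{s'}u'$ this becomes $\langle r_{s'}u',r_su\rangle=-\langle X_{s,s'}u',pu\rangle$. The case $s'=s$, $u'=u$ shows that $r_s$ is bounded. Thus
$$r_s^*\,r_{s'}=-p\,X_{s,s'}. \tag{6}$$
In particular $r_s$ is Hilbert-Schmidt, and $k(s,s')=\operatorname{tr}(r_s^*r_{s'})$ is a smooth function.

A Hilbert space valued map whose Gram function $k$ is smooth is itself smooth. Indeed, it is continuous. The inner product of two difference quotients in the direction $j$ tends to $\partial_j\partial_j'k(s,s)$, so these quotients converge. The derivative has the smooth Gram function $\partial_j\partial'_jk$, and the argument repeats. Hence $r_s$ is smooth in the Hilbert-Schmidt norm.

*The scattering map.* For $v\in pH^\infty$, equation (5) gives $\|p\Theta_sv\|^2=\|v\|^2+\|r_sv\|^2$. So $\Theta_sp$ is bounded, and so is its complex conjugate $\Theta_s\bar p$. By (5), $\Lambda_s$ is bounded and symplectic, with $\Lambda_s^*=-J\Theta_sJ$. It follows that
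$$[J,\Theta_s]=2\mathrm i(\bar r_s-r_s),\qquad[\Lambda_s,J]=[J,\Theta_s]^*,\qquad\Lambda_s\Lambda_s^*-1=-\Lambda_s[J,\Theta_s]J,$$
where $\bar r_s=p\Theta_s\bar p$ is the conjugate of $r_s$. The first two formulas show that $[\Lambda_s,J]$ is a smooth Hilbert-Schmidt family. Since $\Lambda_sr_s=r_s+X_{s,s}$, the third shows the same for $A_s-1$, where $A_s=\Lambda_s\Lambda_s^*$.

*The implementer.* By Theorem 13 the canonical implementer $U_s$ exists, and $U_s\Omega=e(Z_s)/\|e(Z_s)\|$ with $Z_s=(p\Lambda_s\bar p)(\bar p\Lambda_s\bar p)^{-1}$. The diagonal and off-diagonal parts of $\Lambda_s$ are
$$\tfrac12(\Lambda_s\mp J\Lambda_sJ)=\tfrac12(A_s\pm1)(\Lambda_s^*)^{-1}.$$
Hence
$$Z_s=p\,(A_s-1)(A_s+1)^{-1}\bar p,$$
which is smooth in the Hilbert-Schmidt norm. By Lemma 14, $(\mathsf N+1)^kU_s\Omega$ is smooth for every $k$.

Finally, for $v_j\in p\mathcal S$ we have $a^*(v_j)=\Phi(v_j)$, and so
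$$U_s\,a^*(v_1)\cdots a^*(v_k)\Omega=\Phi(\Lambda_sv_1)\cdots\Phi(\Lambda_sv_k)\,U_s\Omega .$$
Each $\Lambda_sv_j=v_j+GL_s^-v_j$ is smooth in $H_{\mathbb C}$ by Lemma 12(a). The map $(w_1,\dots,w_k)\mapsto\Phi(w_1)\cdots\Phi(w_k)(\mathsf N+1)^{-k}$ is bounded and multilinear, with values in the bounded operators. The right hand side is therefore smooth. ∎

### 3.4. Verification of the axioms

We use Araki's duality theorem [A, Theorem 1]. For every real subspace $V\subset H$, the commutant of $\mathcal R(V)$ is $\mathcal R(V^\sigma)$, where $V^\sigma$ is the symplectic complement of $V$ in $H$. In particular the representation is irreducible, so implementers are unique up to a phase.

*Proof of Theorem 4.* Let $g,g'\in\mathcal M$ and $Q'=P_{g'}-P_g$. The unitary $S(g',g)$ implements $W=\Lambda_{g'}\Theta_g$. The solution $G_gf$ equals $-G_g^-f$ in the far past and $G_g^+f$ in the far future. So (2) gives
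$$\kappa_gf=\kappa_{g'}(f+Q'G_g^-f),\qquad W\kappa_gf=\kappa_{g'}(f+Q'G_g^+f). \tag{7}$$
Taking $g'=g_0$, and then $g=g_0$, shows that each $\kappa_g$ maps real test functions onto $\mathcal S$.

**The net and covariance.** Isotony is clear. By (7) with $g'=g_0$,
$$\sigma(\kappa_gf,\kappa_gh)=\big(f-QG_g^-f,(G_gh)^{\rm in}\big)=(f,G_gh).$$
This gives commutativity at spacelike separation.

For $\varphi\in\mathrm{Diff}_0$, pull-back maps $g$-solutions to $\varphi^*g$-solutions and does not change them in the far past or future. Hence $\Lambda_{\varphi^*g}=\Lambda_g$ and $U_{\varphi^*g}=U_g$, which is (SE1). Moreover $\kappa_{\varphi^*g}(c\,\varphi^*f)=\kappa_gf$, where $c$ is a positive ratio of volume densities. This gives (1).

**Locality.** Suppose that $g'-g$ is supported in $\mathcal O$. The first identity in (7), and the same identity with the metrics exchanged, show that
$$V:=\kappa_gC_0^\infty(\mathcal O,\mathbb R)=\kappa_{g'}C_0^\infty(\mathcal O,\mathbb R).$$
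So $\mathcal A_{g'}(\mathcal O)=\mathcal A_g(\mathcal O)$. Subtracting the two identities gives
$$(W-1)\kappa_gf=\kappa_{g'}Q'G_gf\in V .$$
For $w\in V^\sigma$ and $u\in\mathcal S$ we thus have $\sigma(W^{-1}w,u)=\sigma(w,Wu)=\sigma(w,u)$. Hence $Ww=w$. Therefore $S(g',g)$ commutes with $\mathcal R(V^\sigma)$, and by duality it lies in $\mathcal R(V)=\mathcal A_g(\mathcal O)$.

**Causality.** Let $f\in C_0^\infty(\mathcal O)$. In case (a) we have $Q'G_g^-f=0$, so $\kappa_{g'}f=\kappa_gf$. In case (b) we have $Q'G_g^+f=0$, so $\kappa_{g'}f=W\kappa_gf$. This proves both statements.

For (c) it suffices to show
$$\Theta_{b+h_1+h_3}=\Theta_{b+h_3}\Lambda_b\Theta_{b+h_1}\quad\text{on }\mathcal S. \tag{8}$$
Put $Q_j=P_{b+h_j}-P_b$. The supports of $h_1$ and $h_3$ are disjoint, so $P_{b+h_1+h_3}=P_b+Q_1+Q_3$. Given $x\in\mathcal S$, take the solutions $u_1,w,u_3$ for the metrics $b+h_1$, $b$, $b+h_3$ with
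$$u_1^{\rm in}=x,\qquad w^{\rm out}=u_1^{\rm out},\qquad u_3^{\rm in}=w^{\rm in}.$$
Then $u_1-w=-G_b^-Q_1u_1$ and $u_3-w=-G_b^+Q_3u_3$. The support hypothesis gives $Q_3(u_1-w)=0$ and $Q_1(u_3-w)=0$. Consequently $u=u_1+u_3-w$ satisfies
$$(P_b+Q_1+Q_3)u=(P_b+Q_1)u_1+(P_b+Q_3)u_3-P_bw=0.$$
Since $u^{\rm in}=x$ and $u^{\rm out}=u_3^{\rm out}$, this proves (8).

**The connection.** Properties 1, 2 and 4 hold by definition, and the holonomy is trivial. Property 5 is Theorem 3. A family of unitaries that is continuous on a dense set is strongly continuous, and so is the family of adjoints. This gives property 3.

For property 6 fix $v\in\mathcal H^\infty$ and put $F(g)=U_gv$. By Lemma 11(a), $g+ah\in\mathcal M$ for small $a$, so we may define
$$\mathrm dF_g(h)=\partial_aF(g+ah)|_{a=0},\qquad T_g(h)U_gv=\mathrm i\,\mathrm dF_g(h).$$
Theorem 3 for the families $g+a_1h_1+a_2h_2$ shows that this is linear in $h$. Let $k(\tau)$ be a smooth curve of tensors supported in a fixed compact set. Then $f(a,\tau)=F(g+ak(\tau))$ is smooth near $a=0$, and
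$$\partial_\tau f(0,\tau)=0,\qquad\partial_af(0,\tau)=\mathrm dF_g(k(\tau)).$$
A smooth path through $g$ can be written as $\gamma(\tau)=g+\tau k(\tau)$. Differentiating $f(\tau,\tau)$ at $\tau=0$ gives $\mathrm dF_g(\dot\gamma(0))$, which is the required differential equation.

Continuity in $h$ follows by the usual special curve argument [KM]. If it failed, there would be tensors $h_j$ with support in one compact set, $\|h_j\|_{C^j}\le e^{-j}$ and $\|\mathrm dF_g(h_j)\|\ge1$. Take $\beta\in C_0^\infty(-1,1)$ with $\beta(0)=1$. The curve
$$k(\tau)=\sum_j\beta\big(4j^2(\tau-1/j)\big)h_j$$
is smooth, with $k(1/j)=h_j$ and $k(0)=0$. This contradicts the continuity of $\partial_af(0,\tau)$. ∎

## 4. Two consequences of the axioms

In this section the theory is any theory with a stress energy tensor. The statements are from [S1, Section 3], as is the idea of trading a diffeomorphism for a perturbation of the metric. We only shorten the arguments.

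**Theorem 9.** *Let $C$ be an open subset of a smooth spacelike Cauchy surface $\Sigma$ for $g$, and let $\mathcal O\supset\overline C$ be open. Then $\mathcal A_g(\mathcal U)\subset\mathcal A_g(\mathcal O)$ for every open $\mathcal U$ with compact closure in the domain of dependence $D(C)$.*

*Proof.* Write $M=\mathbb R\times\Sigma$ and $g=\nu^2\mathrm dt^2-h_t$, with a new Cauchy temporal function $t$ that vanishes on $\Sigma$ [BS]. Call a metric *split* if it has this form and equals $g$ outside a compact set. Split metrics form a convex set, which lies in $\mathcal M$ by Lemma 11(a).

The sets $K_\pm=J^\mp(\overline{\mathcal U})\cap\{\pm t\ge0\}$ are compact. They project into $C$, because $\partial_t$ is timelike. Choose a relatively compact open set $B\subset\Sigma$ containing these projections, and $\epsilon>0$, with $\mathcal V=(-\epsilon,\epsilon)\times B\subset\mathcal O$.

Choose compactly supported vector fields $\eta(x)\beta_\pm(t)\partial_t$ in $\{\pm t>0\}$, with $\eta=1$ on $B$ and with flows $\varphi^\pm_s$, such that $\varphi=\varphi_1^+\varphi_1^-$ maps $K_+\cup K_-$ into $\mathcal V$. Let $\chi\in C_0^\infty(\mathcal V)$ take values in $[0,1]$ and equal one near $\varphi(K_+\cup K_-)$. Put $\psi=\varphi^*\chi$. For $\theta=\varphi_s^-$ or $\theta=\varphi$ define
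$$g_\theta=\psi g+(1-\psi)\theta^*g,\qquad\text{so that}\quad\theta_*g_\theta=g+(\theta_*\psi)(\theta_*g-g).$$
On $\mathbb R\times B$ the map $\theta$ only reparametrises $t$. Hence $\theta_*g_\theta$ is split and $g_\theta\in\mathcal M$. For $\theta=\varphi_1^-$ and $\theta=\varphi$ we have $\theta_*g_\theta=g+\chi(\theta_*g-g)$. This metric is joined to $g$ by a segment supported in $\mathcal O$.

Let $g_-=g_{\varphi_1^-}$ and $S=S(g_-,g)$. Covariance, central holonomy and locality give $S\in\mathcal A_g(\mathcal O)$. The path $g_{\varphi_s^-}$ differs from $g$ only in $\{t<0\}\setminus K_-$, which misses $J_g^+(\mathcal U)$. Next, $g_\varphi-g_-$ is supported in $\{t>0\}\setminus K_+$. This set misses $J^-_{g_-}(\mathcal U)$, because $g_-=g$ near $\{t\ge0\}$. By (SE3)(b), (SE3)(a), (1) and (SE2),
$$S\mathcal A_g(\mathcal U)S^*=\mathcal A_{g_-}(\mathcal U)=\mathcal A_{g_\varphi}(\mathcal U)=\mathcal A_{\varphi_*g_\varphi}(\varphi(\mathcal U))\subset\mathcal A_{\varphi_*g_\varphi}(\mathcal O)=\mathcal A_g(\mathcal O).$$
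Conjugating by $S^*\in\mathcal A_g(\mathcal O)$ finishes the proof. ∎

Now let $\mathcal O$ be relatively compact, and let $\varphi_s$ be the flow of a local Killing field, cut off as in [S1, Section 3.2]. We need only the resulting decomposition
$$\varphi_s^*g=g+h_+(s)+h_0(s)+h_-(s)$$
into smooth paths that vanish at $s=0$. Here $h_++h_0$ is supported in a fixed compact set that misses $J^-_g(\overline{\mathcal O})$, and $h_-$ in a fixed compact set $K_-$ that misses $J_g^+(\overline{\mathcal O})$.

**Theorem 10.** *For small $|s|$, the unitary $U(s)=S(g+h_+(s)+h_0(s),g)$ satisfies $U(s)^*\mathcal A_g(\mathcal O)U(s)=\mathcal A_g(\varphi_s(\mathcal O))$.*

*Proof.* Put $b=g+h_+(s)+h_0(s)$. By (SE3)(a), $\mathcal A_b(\mathcal O)=\mathcal A_g(\mathcal O)$. For small $|s|$ the set $K_-$ misses $J_b^+(\overline{\mathcal O})$. Otherwise the connecting curves, which stay in a compact set and are uniformly Lipschitz in a temporal function, would have a $g$-causal limit from $\overline{\mathcal O}$ to $K_-$.

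Apply (SE3)(b) to the segment from $b$ to $\varphi_s^*g$. Together with (1) it gives $\mathcal A_g(\varphi_s(\mathcal O))=S\mathcal A_g(\mathcal O)S^*$, where $S=S(\varphi_s^*g,b)$. By covariance $S(\varphi_s^*g,g)$ is a scalar, so $S=U(s)^*$ up to a phase. ∎

## Appendix A. Cauchy surfaces and parameter dependent fundamental solutions

**Lemma 11.** *Let $t$ be a Cauchy temporal function for $g$. Let $g'$ be a time oriented Lorentzian metric that agrees with $g$, time orientation included, outside a compact set $K\subset\{|t|<\ell\}$.*

*(a) If $\mathrm dt$ is $g'$-timelike, then $t$ is a Cauchy temporal function for $g'$. In particular small perturbations of $g$ supported in $K$ are globally hyperbolic.*

*(b) If $g'$ is globally hyperbolic, then the level sets $\{t=c\}$ with $|c|\ge\ell$ are Cauchy surfaces for $g'$.*

*Proof.* In both cases an inextendible $g'$-causal curve stays outside $K$ near its two ends. In case (b) this follows from strong causality. In case (a), $t$ is monotone along the curve. On a compact neighbourhood $K'$ of $K$, the function $t$ is bounded and $\mathrm dt$ controls the speed of the curve in a Riemannian metric. So the curve has finite length in $K'$. It can neither end there nor pass infinitely often between $K$ and $\partial K'$.

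The two ends are therefore $g$-causal, and $t$ runs from $-\infty$ to $\infty$ along the curve. Since $t$ increases strictly at the levels in question, each is met exactly once. ∎

**Lemma 12.** *For a smooth family $g_s$ the following statements and their time reversals hold.*

*(a) If $f_s$ is jointly smooth and vanishes for $t<c$, then $G_s^+f_s$ is jointly smooth.*

*(b) If $f_s$ is a smooth family of distributions supported in a fixed compact set, then $G_s^+f_s$ is a smooth family of distributions.*

*(c) If $P_sw_s$ is jointly smooth, and $w_s$ is jointly smooth for $t<c$, then $w_s$ is jointly smooth.*

*Proof.* (a) Work near a parameter $s_0$. By (2),
$$\operatorname{supp}G_s^\pm f\subset J^\pm_{g_{s_0}}(K\cup\operatorname{supp}f).$$
By transposition, the values of $G_s^+f_s$ on a compact set depend only on $f_s$ on a fixed compact set. We may thus assume that $f_s$ is supported in a compact set $K'\supset K$.

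A Cauchy temporal function for $g_{s_0}$ is temporal for the nearby $g_s$. The supports of the solutions meet each of its bounded slabs in a fixed compact set. The energy inequalities [H, Section 23.2] bound each Sobolev norm of $G_s^+f$ on such a slab by a Sobolev norm of $f$. Their constants depend only on finitely many derivatives of the coefficients and on the constants of hyperbolicity, so they are uniform in $s$. Hence the maps $G_s^+:C^\infty_{K'}\to C^\infty(M)$ are equicontinuous.

The identity $G_s^+-G_{s'}^+=-G_s^+(P_s-P_{s'})G_{s'}^+$ now shows that $G_s^+f_s$ is continuous in $s$, and then that it is differentiable, with
$$\partial(G_s^+f_s)=G_s^+\big(\partial f_s-(\partial P_s)G_s^+f_s\big).$$
The new source is again supported in $K'$. Induction on the order of differentiation proves (a).

(b) This follows from (a), since $(h,G_s^+f_s)=(G_s^-h,f_s)$.

(c) Let $\chi(t)$ vanish for $t<c-2$ and equal one for $t>c-1$. Then $\chi w_s=G_s^+\big(\chi P_sw_s+[P_s,\chi]w_s\big)$, and (a) applies. ∎

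## Appendix B. Shale's theorem and Gaussian vectors

Let $\mathfrak D$ be the set of symmetric Hilbert-Schmidt operators $Z:\overline{H_J}\to H_J$ of operator norm less than one. It is open in the complex Hilbert space of symmetric Hilbert-Schmidt operators. With an orthonormal basis $e_j$ of $H_J$, put
$$a^*(Z)=\sum_ja^*(Z\bar e_j)a^*(e_j),\qquad e(Z)=\sum_{k\geq 0}\frac1{k!}\big(-\tfrac12a^*(Z)\big)^k\Omega .$$
The following is classical; see [Sh], [Ru] and [DG, Chapter 11].

**Theorem 13.** *For $Z\in\mathfrak D$ the series converges, and $\|e(Z)\|^2=\det(1-Z^*Z)^{-1/2}$. Let $\Lambda$ be a bounded symplectic automorphism of $H$ such that $[\Lambda,J]$ is Hilbert-Schmidt. Then there is a unique unitary $U$, the canonical implementer, with $Ue^{\mathrm i\Phi(v)}U^*=e^{\mathrm i\Phi(\Lambda v)}$ for $v\in H$ and $\langle\Omega,U\Omega\rangle>0$. Moreover $Z=(p\Lambda\bar p)(\bar p\Lambda\bar p)^{-1}$ lies in $\mathfrak D$, and $U\Omega=e(Z)/\|e(Z)\|$.*

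The holomorphy of Gaussian vectors is also well known (compare [Se]). We need it with powers of the number operator.

**Lemma 14.** *For every $k$, the map $Z\mapsto(\mathsf N+1)^ke(Z)$ is holomorphic on $\mathfrak D$, and hence smooth.*

*Proof.* The terms of the series are mutually orthogonal and are continuous polynomials in $Z$. The partial sums are therefore bounded by the continuous function $\det(1-Z^*Z)^{-1/4}$. A locally bounded pointwise limit of holomorphic maps is holomorphic, which settles the case $k=0$.

Near a given point of $\mathfrak D$ choose $\lambda>1$ with $\lambda^2Z\in\mathfrak D$. Then
$$(\mathsf N+1)^ke(Z)=(\mathsf N+1)^k\lambda^{-\mathsf N}e(\lambda^2Z),$$
and $(\mathsf N+1)^k\lambda^{-\mathsf N}$ is bounded. ∎

## References

[A] H. Araki, A lattice of von Neumann algebras associated with the quantum theory of a free Bose field, J. Math. Phys. 4 (1963).

[B] C. Bär, Green-hyperbolic operators on globally hyperbolic spacetimes, Comm. Math. Phys. 333 (2015).

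[BGP] C. Bär, N. Ginoux, F. Pfäffle, *Wave equations on Lorentzian manifolds and quantization*, EMS, 2007.

[BS] A. Bernal, M. Sánchez, Further results on the smoothability of Cauchy hypersurfaces and Cauchy time functions, Lett. Math. Phys. 77 (2006).

[BFV] R. Brunetti, K. Fredenhagen, R. Verch, The generally covariant locality principle, Comm. Math. Phys. 237 (2003).

[BF] D. Buchholz, K. Fredenhagen, Dynamical C\*-algebras and kinetic perturbations, arXiv:2008.02034.

[DG] J. Dereziński, C. Gérard, *Mathematics of quantization and quantum fields*, Cambridge University Press, 2013.

[D] J. Dimock, Scalar quantum field in an external gravitational field, J. Math. Phys. 20 (1979).

[DH] J. J. Duistermaat, L. Hörmander, Fourier integral operators II, Acta Math. 128 (1972).

[F] C. J. Fewster, Hadamard states for decomposable Green-hyperbolic operators, arXiv:2503.12537.

[FSW] S. A. Fulling, M. Sweeny, R. M. Wald, Singularity structure of the two-point function in quantum field theory in curved spacetime, Comm. Math. Phys. 63 (1978).

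[GW] C. Gérard, M. Wrochna, Construction of Hadamard states by pseudo-differential calculus, arXiv:1209.2604.

[HW] S. Hollands, R. M. Wald, Conservation of the stress tensor in perturbative interacting quantum field theory in curved spacetimes, Rev. Math. Phys. 17 (2005).

[H] L. Hörmander, *The analysis of linear partial differential operators*, vols. I and III, Springer.

[J] W. Junker, Hadamard states, adiabatic vacua and the construction of physical states for scalar quantum fields on curved spacetime, Rev. Math. Phys. 8 (1996).

[KM] A. Kriegl, P. W. Michor, *The convenient setting of global analysis*, AMS, 1997.

[Mo] M. Molodyk, Classical and quantum scattering of massive Klein-Gordon fields in asymptotically flat spacetimes, arXiv:2610.17819.

[R] M. J. Radzikowski, Micro-local approach to the Hadamard condition in quantum field theory on curved space-time, Comm. Math. Phys. 179 (1996).

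[Ru] S. N. M. Ruijsenaars, On Bogoliubov transformations II, Ann. Physics 116 (1978).

[Se] G. Segal, Unitary representations of some infinite dimensional groups, Comm. Math. Phys. 80 (1981).

[Sh] D. Shale, Linear symmetries of free boson fields, Trans. Amer. Math. Soc. 103 (1962).

[S1] A. Strohmaier, An analytic approach to the stress energy tensor in quantum field theory, arXiv:2508.00487.

[S2] A. Strohmaier, Microlocal properties of Cauchy evolution under metric variations, arXiv:2611.12488.

[SVW] A. Strohmaier, R. Verch, M. Wollenberg, Microlocal analysis of quantum fields on curved space-times: analytic wave front sets and Reeh-Schlieder theorems, J. Math. Phys. 43 (2002).

[V] R. Verch, Local definiteness, primarity and quasiequivalence of quasifree Hadamard quantum states in curved spacetime, Comm. Math. Phys. 160 (1994).

[W] R. M. Wald, Existence of the S-matrix in quantum field theory in curved space-time, Ann. Physics 118 (1979).
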